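# The Probabilistic Serial Rule Can Simulate Any Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probabilistic serial (PS) rule is fair and efficient when agents are truthful, but it is not strategyproof. It has been accepted since 2015 that the game it induces always has a pure Nash equilibrium. We give a counterexample with seven agents and four houses. We then show that PS is universal: every finite game, even one described succinctly by Boolean formulas, embeds in polynomial time in an assignment problem with the same pure and mixed equilibria. Hence deciding whether a pure equilibrium exists is $\Sigma_2^p$-complete, deciding whether best-response dynamics converge is PSPACE-complete, and determining an agent's equilibrium utility is EXP-hard.

## 1 Introduction

In the *assignment problem*, agents rank a set of objects, called houses, which must be allocated without payments. Lotteries make it possible to treat competing agents equally. The *probabilistic serial (PS)* rule of Bogomolnaia and Moulin [3] produces such a lottery by letting all agents eat probability shares of their favourite remaining houses at equal speed. The outcome is envy-free and efficient with respect to stochastic dominance.

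These guarantees refer to the reported preferences, and they can fail when agents act strategically [6]. Aziz, Gaspers, Mackenzie, Mattei, Narodytska and Walsh [1] asked how difficult strategic behaviour is, and proved that an expected utility best response is NP-hard to compute. One of their motives was to understand Nash dynamics, which they left for future work.

In a sequel [2], the same authors showed that best responses can cycle, that recognizing a pure equilibrium is coNP-complete, and that finding one is NP-hard. They also stated that a pure equilibrium always exists [2, Theorem 2]. Later work repeats this statement [14, 15]. It is also known that a misreport raises an agent's utility by a factor of at most $3/2$ [15], and there are bounds on the welfare lost in equilibrium [5].

We address the question behind this line of work: *what kind of game do agents play under PS, and can its outcome be predicted?*

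**Contributions.** We first show that the existence theorem of [2] is false (Theorem 1). Our main result is that PS can reproduce the equilibria and best responses of any finite game (Theorem 2). The embedding is exact and takes polynomial time, even when the payoffs are given by Boolean formulas. It works in the classical setting, with strict preferences and as many houses as agents, and every agent may submit any report.

This determines the complexity of pure equilibrium existence and of Nash dynamics. It also shows that no polynomial-time algorithm can predict equilibrium utilities under PS. Unlike the earlier hardness results, this conclusion needs no complexity assumption.

We borrow two ideas. Choices are encoded as shifts in eating times, as in [1], and auxiliary agents are given steeply decreasing utilities, as in [2].

## 2 Preliminaries

A *PS game* has $n$ agents and $m$ houses. Agent $i$ has a nonnegative rational utility $u_i(h)$ for each house $h$, written in binary, and distinct houses have distinct utilities. A *report* is a linear order on the houses. If PS gives agent $i$ the fraction $p(i)(h)$ of each house $h$, his payoff is $\sum_h u_i(h)\,p(i)(h)$. An *equilibrium* is a Nash equilibrium in mixed strategies, with pure equilibria as a special case.

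In a *formula game*, each of $k$ players chooses truth values for his own set of Boolean variables. The payoff $f_i$ of player $i$ is a rational linear combination of propositional formulas in all the variables, with truth values read as $0$ and $1$ (cf. [11]). In a *Boolean game* [4], each payoff is a single formula. Every game in normal form can be written as a formula game of polynomial size, possibly after duplicating strategies.

## 3 The Probabilistic Serial Rule and Rigid Agents

In a *run* of PS, every agent eats at unit speed from the highest house in his report that is still available. He leaves a house only when it is exhausted. We write $t(h)$ for the exhaustion time of $h$. If $d$ agents eat $h$, starting at times $s_1,\dots,s_d$, then
$$d\cdot t(h)=1+s_1+\dots+s_d .$$
By induction, all exhaustion times and all allocated fractions are multiples of $1/\Delta$, where $\Delta=(n!)^m$.

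Call an agent *rigid* if his utilities are positive and each house is worth at least $2\Delta$ times the next one in his ranking. An agent eats *sincerely* in a run if he always eats the available house that he truly likes best. The next lemma is a form of the lexicographic strategyproofness of PS [3, 12]. We include the argument because we need strictness.

**Lemma 1.** *Let $m\le n$, let $i$ be rigid, and fix the other reports. Any report under which $i$ does not eat sincerely is strictly worse for him than the truth.*

*Proof.* Let $t_0$ be the time at which the truthful and the false run first differ. At $t_0$, agent $i$ starts some house $h$ in the truthful run and a different house in the false run. Let $\tau$ and $\tau'$ be the exhaustion times of $h$ in the two runs. We claim that $i$ gets strictly less of $h$ in the false run. This is clear if $\tau'\le\tau$, so assume $\tau'>\tau$.

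Every house exhausted before $\tau$ in the truthful run is exhausted at least as early in the false run. Otherwise, take the counterexample $o$ that is exhausted first in the truthful run. Agent $i$ does not eat $o$ in that run. Whenever another agent does, the houses he ranks above $o$ are gone in both runs, so he eats $o$ in both. Thus $o$ is not a counterexample.

It follows that whenever another agent eats $h$ in the truthful run, he also does so in the false run. Such an agent exists because $\tau<\tau'\le1$, and in the false run he continues until $\tau'$. This proves the claim.

The houses that $i$ prefers to $h$ are gone at $t_0$. The misreport therefore loses at least $u_i(h)/\Delta$ on $h$ and gains at most $u_i(h)/(2\Delta)$ elsewhere. ∎

So truth-telling is dominant for rigid agents. Moreover, every profile in the support of an equilibrium produces the same run as it would if all rigid agents were truthful.

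Their *reports* need not be truthful, however. An agent may promote a house that is already gone when he reaches that entry, and the entry can take effect when someone else deviates. Such *threats* support the two-agent equilibria of [2]. Our proofs must allow for all of them.

## 4 Pure Nash equilibria

**Theorem 1.** *There is a PS game with seven agents and four houses that has no pure equilibrium.*

*Proof.* Agents 1 and 2 have the following utilities.

| | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| agent 1 | 100 | 90 | 0 | 1 |
| agent 2 | 50 | 94 | 100 | 0 |

The other agents are rigid, with preferences
$$\succ_3:\ a,d,b,c\qquad \succ_4:\ b,a,d,c\qquad \succ_5,\succ_6,\succ_7:\ b,c,a,d .$$

Suppose there is a pure equilibrium. By Lemma 1, agent 3 reports $a$ first and agents 4–7 report $b$ first. Whatever agents 1 and 2 report, $b$ alone is then exhausted first, at a time $\beta\in\{\frac14,\frac15,\frac16\}$. Hence agent 4 reports $a$ second and agents 5–7 report $c$ second.

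Let $s$ be the next exhaustion time, and call $[\beta,s)$ *phase two*. The following bounds hold for any reports of agents 1 and 2:

- if $a$ is exhausted at $s$, then $s\ge(1+\beta)/4\ge\frac7{24}$;
- if $c$ is, then $s\ge(1+3\beta)/5\ge\frac3{10}$;
- if $d$ is, then $s\ge\frac12$.

*Agent 1 eats $a$ in phase two.* By reporting $a$ first, he gets at least $100\cdot\frac7{24}>29$. Suppose he does not eat $a$ in phase two. He gets none of $a$ if $a$ is exhausted at $s$, and at most $\frac47-\frac12$ of it if $d$ is. Otherwise agents 3–7 all eat $a$ after $s$, so he gets at most a sixth of what remains. If he started with $b$, then $\beta\le\frac15$, and what remains is at most $1-s-(s-\beta)\le\frac35$. His payoff is therefore at most $\max\{\frac{100}6,\,18+10\}+\frac47<29$, a contradiction.

So agent 1's report begins with $a$ or with $b,a$. If agent 2's report begins with $c$ or with $b,c$, the run starts as follows.

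| Case | Agent 1 | Agent 2 | $\beta$ | Exhausted at $s$ | $s$ |
|---|---|---|---|---|---|
| I | $a$ | $c$ | $1/4$ | $a$ | $5/12$ |
| II | $a$ | $b,c$ | $1/5$ | $a$ | $2/5$ |
| III | $b,a$ | $b,c$ | $1/6$ | $c$ | $5/12$ |
| IV | $b,a$ | $c$ | $1/5$ | $c$ | $2/5$ |

Three houses cannot be exhausted before time $\frac37$. By cases I and IV, a report beginning with $c,a$ thus guarantees agent 2 at least $40+50(\frac37-\frac25)>41.4$.

*Agent 2 eats $c$ in phase two.* Otherwise $a$ is exhausted at $s$, and he gets at most $\frac14(1-3(s-\beta))$ of $c$. If he did not start with $b$, his payoff is at most
$$50s+25(1-3s+3\beta)=25(1-s+3\beta)<37 .$$
If he did, we must add $44\beta$, but then $\beta\le\frac15$ and $s\ge\frac7{20}$. This gives at most $40.05$, which is still below his guarantee.

Only the four cases remain.

- **Case I.** Agents 3 and 4 report $d$ above $c$. So does agent 1, since he would otherwise gain by doing so. Agent 2 gets $100\cdot\frac7{16}=43.75$. With $b,c$ he would get $\frac{94}5+\frac{100}4=43.8$.
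- **Case II.** Agent 1 gets at most $40+(\frac47-\frac25)<40.2$. With $b,a$ he would reach case III, where $a$ lasts until at least $\frac37$. He would get at least $15+100(\frac37-\frac16)>41$.
- **Case III.** If agent 2 turns to $a$ at time $s$, all seven agents eat it until $\frac37$. He thus gets at most $\frac{94}6+25+50(\frac37-\frac5{12})<41.3$, which is below his guarantee.
- **Case IV.** Agent 2 must turn to $a$ at time $s$ to meet his guarantee, so $a$ is exhausted at $\frac37$. Agent 1 gets $18+100(\frac37-\frac15)+\frac17=41$. With $a$ first he would get at least $100\cdot\frac5{12}>41$.

In each case some agent has a profitable deviation. ∎

The argument in [2] applies backward induction to a sequential eating game and reads reports off the resulting path. But that path is supported by reactions to deviations, and fixed reports need not reproduce those reactions. The separate two-agent result of [2] does not use this argument.

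## 5 Simulating arbitrary games

**Theorem 2.** *Given a formula game $\Gamma$ with $k$ players, one can construct in polynomial time a PS game with $m=n$, whose agents are the $k$ players and some rigid agents, together with rationals $\kappa_1,\dots,\kappa_k$ and $\varepsilon>0$. Certain reports of each player are called valid. Each valid report encodes one of his pure strategies in $\Gamma$, and each pure strategy has an encoding computable in polynomial time. Moreover:*

1. *In every equilibrium, the players use only valid reports, and the encoded strategies form an equilibrium of $\Gamma$. Player $i$ has expected payoff $\kappa_i+\varepsilon\,\mathbb E[f_i]$.*
2. *Every equilibrium of $\Gamma$ becomes an equilibrium of the PS game when it is encoded by valid reports and the rigid agents are truthful.*
3. *If the rigid agents are truthful and the other players use valid reports, then a player's best responses are exactly the valid reports that encode his best responses in $\Gamma$.*

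In the construction, large crowds of rigid agents eat along parallel sequences of houses. A player sets a bit by visiting or skipping a certain house. The amount he eats there is the bit times a difference of exhaustion times, so the run can multiply.

Each bit can be used in only one product, so a variable needs many copies. A player whose copies disagree is penalized. We arrange that threats can only *reduce* this penalty, so they cannot deter a deviation that is profitable in $\Gamma$.

### 5.1 From formulas to products

The products computed by the run contain constants that we cannot choose. The next lemma shows that they do no harm.

**Lemma 2.** *From $\Gamma$ one can compute in polynomial time gates $1,\dots,G$, variables $v(g)$ covering all variables of $\Gamma$, and integers $c_{gs}$ $(s<g)$ of polynomial magnitude, with the following property. Let $\alpha_1,\dots,\alpha_G,\mu$ be any nonzero rationals, and define*
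$$w_g(x)=x_{v(g)}\Big(\alpha_g+\mu\sum_{s<g}c_{gs}w_s(x)\Big).$$
*Then each $f_i$ is an affine function of $w_1,\dots,w_G$, computable in polynomial time from these data.*

*Proof.* A *program* is a sequence of lines
$$z_t=x_{v(t)}\Big(e_t+\sum_{s<t}c_{ts}z_s\Big),\qquad e_t,c_{ts}\in\{0,\pm1\}.$$
We first express formulas by a program, as in the standard simulation of formulas by branching programs (cf. [13]).

Let $\sigma$ be an affine function of the existing lines with coefficients in $\{0,\pm1\}$. For a formula $\varphi$ over $\neg,\wedge$, we can add one line per leaf so that $\sigma\varphi$ equals $0$ or $\sigma$, plus a signed sum of distinct new lines. If $\varphi$ is a variable, add the line $\sigma\varphi$. The other cases follow by induction from
$$\sigma\cdot\neg\varphi=\sigma-\sigma\varphi,\qquad \sigma\cdot(\varphi\wedge\psi)=(\sigma\varphi)\psi .$$
Apply this with $\sigma=1$ to every formula and every variable of $\Gamma$. Each $f_i$ is then affine in the lines $z_1,\dots,z_q$ of a single program.

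For $\beta\in\mathbb Q^q$ and $\theta\in\mathbb Q$, let $z(\beta,\theta)$ solve $z_t=x_{v(t)}(\beta_t+\theta\sum_{s<t}c_{ts}z_s)$. It is linear in $\beta$ and a polynomial of degree less than $q$ in $\theta$. The program computes $z(e,1)$.

As gates, take the triples $(j,b,t)$ with $1\le j\le q$ and $1\le b\le t\le q$, in lexicographic order. Gate $(j,b,t)$ has variable $v(t)$. It has coefficient $jc_{ts}$ on gate $(j,b,s)$ for $b\le s<t$, and coefficient $0$ on all other gates. Then
$$w_{(j,b,t)}=z_t(\beta^{j,b},j\mu),$$
where $\beta^{j,b}_t$ is $\alpha_{(j,b,t)}$ for $t\ge b$ and $0$ for $t<b$.

For fixed $j$, the vectors $\beta^{j,b}$ form a triangular basis of $\mathbb Q^q$. So each $z_t(e,j\mu)$ is a linear combination of the $w_g$. Interpolation at $\mu,2\mu,\dots,q\mu$ gives the same for $z_t(e,1)$. ∎

The *owner* of gate $g$ is the player who controls $v(g)$. Let $g\mapsto g^+$ permute the gates of each variable in a single cycle.

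### 5.2 The assignment problem

Put $r=3G+1$ and $J=6G+1$. Let $M$ be the maximum of $k+J+3\sum|c_{gs}|$ and a sufficiently large absolute constant. Set
$$B=M^5,\quad R=M^8,\quad S=M^9,\quad E=M^{11},\quad K=2M^{30}.$$
All constants hidden in asymptotic notation are absolute.

We give every house size $K$ instead of $1$. This multiplies all times and payoffs by $K$, which is undone at the end by rescaling $\kappa_i$ and $\varepsilon$.

**Houses.** For $0\le h\le r$ and $1\le j\le J+1$, there is a house $(h,j)$ in *lane* $h$ and *layer* $j$. Lane $0$ is the *reservoir*. We name the following houses:
$$H_g=(r,6g+1)\quad(0\le g\le G),$$
$$C_g=(3g-2,6g-4),\quad P'_g=(3g-1,6g-4),\quad P_g=(3g,6g-4),\quad L_g=(3g,6g)\quad(1\le g\le G).$$

In layer $J+1$, the houses of lanes $3g-1$ and $3g$ are replaced by two houses $a_g$ and $b_g$. We call $a_g$ and $b_{g^+}$ *twins*. There are also two final houses $U$ and $V$, and enough *spare* houses to make $m=n$.

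The *checkpoints* are all $H_g$, all $C_g$, all $(3g-1,J)$ and $(3g,J)$, and $U$.

**Rigid agents.** Each rigid agent has a *route*, which contains one house from each layer and ends with $U,V$ or with $V$. The following groups are disjoint. Their members start in the lane that they leave, make the stated move between consecutive layers, and otherwise stay in lane through layer $J$.

- For each $h\ge1$, $hR$ agents move from $(h,1)$ to the reservoir.
- For each gate $g$, $k$ agents move from $H_{g-1}$ to $P_g$, and another $k$ from $H_{g-1}$ to $P'_g$.
- For each $c_{gs}>0$ there are three groups of $c_{gs}$ agents. They move from lane $3s-1$ to $P_g$, from lane $3s-1$ to $P'_g$, and from lane $3s$ to $C_g$. If $c_{gs}<0$, use $|c_{gs}|$ agents and exchange lanes $3s-1$ and $3s$.
- From each $H_g$ and each $C_g$, $B$ agents move to the reservoir.

Each lane also has *residents*, who stay in it through layer $J$. The reservoir has $K+E$ residents and lane $r$ has $K$. In the other lanes, choose their number so that exactly $K$ routes pass through each of $P_g$ and $P'_g$, and $K-k$ pass through $C_g$.

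After layer $J$, exactly $K/2+S$ agents from each of lanes $3g-1$ and $3g$ go to $b_g$. The other agents of these two lanes go to $a_g$, together with $e_g$ reservoir residents, where $e_g$ is fixed below. Agents with no stated move continue in their lanes. Routes through an $a_g$ or through $(0,J+1)$ end with $V$. All other routes end with $U,V$.

A rigid agent's true preference begins with his route, except that an agent routed through $a_g$ inserts $b_{g^+}$ directly after $a_g$. All agents rank the spare houses last, in a common order.

**The schedule.** Let $d(o)$ be the number of routes through a house $o$. The *parent* of a house is its predecessor in its lane. The houses $a_g$ and $b_g$ have the two parents $(3g-1,J)$ and $(3g,J)$, and the value of a function at their parent means the average over these two. In layer 1 this value is $0$.

For a house $o$ in layer $j$, define its *lead* and its *scheduled time* by
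$$\ell(o)=\ell(\text{parent})+d(o)-K,\qquad \nu(o)=j-\ell(o)/K .$$
Counting agents gives
$$\ell(h,j)=hR+O(M^7)\ \ (h\ge1),\qquad \ell(0,j)=j\big(E+O(M^{10})\big),$$
$$\ell(b_g)=(3g-\tfrac12)R+2S+O(M^7),\qquad \ell(a_g)=(3g-\tfrac12)R-2S+e_g+O(M^7).$$

Leads are multiples of $\frac12$, so we can choose an integer $0\le e_g\le 6S$ with
$$\theta_g:=\ell(b_{g^+})-\ell(a_g)\in\{\tfrac12,1\}.$$
All leads are $O(M^{12})$. Within a layer, the leads of any two houses that are not twins differ by at least $R/2$.

The *schedule* orders the layered houses by $\nu$, with twins regarded as tied. They are followed by $U$, then $V$, then the spare houses.

A rigid agent's report is *admissible* if it ranks each house of his route above all other houses scheduled strictly after the preceding house of the route. The first house of the route must be ranked first. Truthful reports are admissible.

**Lemma 3.** *Suppose the rigid agents' reports are admissible. Whatever the players report, the following hold up to time $t(V)$.*

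(a) *Each rigid agent eats exactly the houses on his route, except that after finishing a twin he may eat the other twin before continuing.*

(b) *Houses are exhausted in the order of the schedule. Consecutive exhaustion times are $\Omega(R/K)$ apart, except those of twins.*

(c) *Every exhaustion time is within $O(M^3/K)$ of a number that does not depend on the reports. For a layered house $o$, this number is $\nu(o)$.*

*Proof.* We follow the run layer by layer, for as long as (a) holds. By time $J+2$, the players together eat at most $k(J+2)\le M^2$.

Suppose the estimates hold through layer $j-1$. All exhaustion times in that layer are then $j-1+O(M^{12}/K)$. Hence no house of a subsequent layer is exhausted before layer $j-1$ is finished.

For a house $o$ in layer $j$, let $t^0(o)$ be the time at which the agents routed through $o$ would finish it on their own. This is their mean arrival time plus $K/d(o)$. We have $d(o)=K+O(M^{11})$. All but $O(M^{11})$ of these agents come from the parent, or in equal numbers from the two parents. Therefore
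$$t^0(o)=t(\text{parent})+1-\frac{d(o)-K}{K}+O\!\left(\frac{M^{23}}{K^2}\right).\tag{1}$$

The players advance the exhaustion of $o$ by $O(M^2/K)$. Summing over the layers gives $t(o)=\nu(o)+O(M^3/K)$. If agents move from one twin to the other, the second twin finishes between the first twin's time and its own undisturbed time, so the estimate still holds. Since $R\gg M^3$, the order and the gaps in (b) follow.

All rigid agents reach $U$ or $V$ at time $J+1+O(M^{12}/K)$. Their numbers are $(2G+1+o(1))K$ at $U$ and $(G+1+o(1))K$ at $V$. Thus $U$ lasts a further $\Omega(1/M)$, and a constant fraction of $V$ remains when $U$ is exhausted. This gives (b) for these two houses, and $t(V)<J+2$. Averaging arrival times gives (c).

Finally, consider a rigid agent who has just finished a house. All houses scheduled strictly earlier are gone, and the next house on his route is available. By admissibility he moves to that house or to a remaining twin. So (a) never fails. ∎

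### 5.3 What the run computes

In this subsection and the next, the rigid agents' reports are admissible.

A player's report is *regular* if, up to $t(V)$, he eats exactly the checkpoints, some of the houses $L_g$ of his own gates, and $V$. Put $y_g=1$ if the owner of $g$ eats $L_g$, and $y_g=0$ otherwise. By Lemma 3(b), regularity and these bits depend only on the player's own report. He can obtain any values of his bits by listing the desired houses in the order of the schedule.

A regular report is *consistent* if $y_g=y_{g^+}$ for all of the player's gates. It then encodes the strategy $x_{v(g)}=y_g$. It is *valid* if it also ranks the spare houses in their true order.

Below, "const" denotes a number that is the same whenever all players are regular. Such numbers can be computed from the truthful run of the rigid agents with $y=0$.

**Lemma 4.** *Suppose all players are regular, and let $w_g$ be the amount of $L_g$ eaten by its owner. There are nonzero constants $\alpha_g$ such that, with $\mu=1/(K(K+1))$,*
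$$w_g=y_g\Big(\alpha_g+\mu\sum_{s<g}c_{gs}w_s\Big)=4y_g+O(M^{12}/K).$$
*Each $w_g$ is also an affine function of the exhaustion times of the checkpoints.*

*Proof.* If nobody joins a lane at some house, then that house is exhausted a constant time after its parent.

Each of $C_g$, $P_g$ and $P'_g$ has exactly $K$ eaters. Those from its own lane arrive at a constant time. Exactly $k$ others arrive at $t(H_{g-1})$; at $C_g$ these are the players. Write $D_s(j)=t(3s-1,j)-t(3s,j)$. Comparing the remaining arrival times gives
$$t(P'_g)-t(P_g)=\text{const},\qquad t(P_g)-t(C_g)=\text{const}+\frac1K\sum_{s<g}c_{gs}D_s(6g-5).$$

The $K$ agents of $P_g$ eat the next four houses of their lane, apart from the amount $w_g$. So $t(L_g)=t(P_g)+4-w_g/K$, and
$$D_g(j)=\text{const}+w_g/K\qquad(6g\le j<J).\tag{2}$$

Since $w_g=y_g\,(t(L_g)-t(C_g))$, we obtain
$$w_g=y_g\cdot\frac{K}{K+1}\big(4+t(P_g)-t(C_g)\big).$$
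Together with (2), this gives the recurrence. By Lemma 3, the factor multiplying $y_g$ is $4+O(M^{12}/K)$. At $y=0$ it equals $\alpha_g$, which is therefore nonzero.

For the last claim, let $o$ be $(3g-1,J)$ or $(3g,J)$, and let $Q$ be the preceding checkpoint. Then
$$d(o)\big(t(o)-t(\text{parent})\big)+k\big(t(o)-t(Q)\big)=K .$$
Hence $D_g(J-1)$ is affine in the checkpoint times, and by (2) so is $w_g$. ∎

We now define the penalty. Let $\pi_g$ be the amount of $b_{g^+}$ eaten by agents routed through $a_g$, minus the amount of $a_g$ eaten by agents routed through $b_{g^+}$. Put $\Pi=\sum_g\pi_g$, and let $\Pi^*(y)$ be its value when the rigid agents are truthful.

**Lemma 5.** *Suppose all players are regular. Then $\Pi\le\Pi^*(y)$. If all players are consistent, then $\Pi^*(y)=0$. If an inconsistent player switches to any consistent report, then $\Pi^*$ falls by at least $\frac14$.*

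*Proof.* By Lemma 3(a), the exhaustion times through layer $J$ depend only on $y$. Hence so do $t^0(a_g)$ and $t^0(b_g)$.

In lanes $3g-1$ and $3g$, the players eat $w_g$ at $L_g$, an amount $O(M^{13}/K)$ in layer $J$, and nothing else. Summing (1) along these two lanes gives
$$t^0(o)=\nu(o)-\frac{2y_g+O(M^{-6})}{K}\qquad(o\in\{a_g,b_g\}).$$
Consequently,
$$\delta_g:=K\big(t^0(b_{g^+})-t^0(a_g)\big)=2(y_g-y_{g^+})-\theta_g+O(M^{-6}).$$

If $y_g\le y_{g^+}$, then $\delta_g<0$ and $b_{g^+}$ is exhausted first. So $\pi_g\le0$, with equality under truthful reports.

If $y_g>y_{g^+}$, then $a_g$ is exhausted first. At that moment, an amount $d\,\delta_g/K$ of $b_{g^+}$ remains, where $d=d(b_{g^+})$. If $e$ agents move over from $a_g$, then
$$\pi_g=\frac{e}{e+d}\cdot\frac{d\,\delta_g}{K}.$$
This is largest when all of them move, as they do under truthful reports. It then equals $1-\theta_g/2+O(M^{-6})$.

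This proves the first two claims, and it shows that
$$\Pi^*(y)=\sum_{g:\,y_g>y_{g^+}}(1-\theta_g/2)+O(M^{-5}).$$
An inconsistent player contributes at least one term to this sum, and every term is at least $\frac12$. Switching to a consistent report removes his terms and leaves the others unchanged. ∎

### 5.4 The players' utilities

Call the reservoir houses, the houses $a_g$, and $V$ *outer*. Call the other layered houses and $U$ *inner*. No route returns from an outer house to an inner one. Routes leave the inner houses only at checkpoints or in layer 1.

For a checkpoint $Q$, let $\gamma(Q)$ be the number of routes that go from $Q$ directly to an outer house. At $U$, count the $k$ players as well. Then $\gamma(Q)\ge B$ at each $H_g$ and $C_g$, and $\gamma(Q)\ge K/3$ at the other checkpoints. Also, $\sum_Q\gamma(Q)\le n=O(MK)$.

Suppose all players are regular. The total time spent on inner houses is the total size of those houses. Each agent eats inner houses exactly until he leaves them, apart from the moves between twins that $\Pi$ records. Since the times in layer 1 are constant,
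$$\sum_Q\gamma(Q)\,t(Q)=\text{const}-\Pi.\tag{3}$$

Apply Lemma 2 with the constants of Lemma 4. It gives an affine function $F_i$ of the amounts $w_g$ that equals $f_i(x)$ whenever the reports are consistent and encode $x$. By the last claim of Lemma 4, we can compute rationals $\lambda_i(Q)$ such that, in all regular profiles,
$$\sum_Q\lambda_i(Q)\,t(Q)+\sum_{g\text{ owned by }i}w_g=F_i+\text{const}.\tag{4}$$

Choose a rational $0<\varepsilon\le1/M$ such that $\varepsilon|\lambda_i(Q)|\le1$ and $\varepsilon|F_i|\le\frac1{100}$ always hold. This takes polynomial time, because $0\le w_g\le5$. Define
$$u_i(V)=K,\qquad u_i(Q)=K+\sum_{Q'\ge Q}\big(\gamma(Q')+\varepsilon\lambda_i(Q')\big),$$
where the sum runs over $Q$ and all later checkpoints. For each gate $g$ owned by $i$, put
$$u_i(L_g)=u_i(H_g)+\varepsilon .$$
The spare houses get positive utilities below $1/(100K)$, decreasing by factors of $2\Delta$. All remaining houses get distinct utilities in $[\frac12,1]$.

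If all players are regular, then $t(V)$ is constant and the spare houses are untouched at that time. Summation by parts, together with (3) and (4), shows that player $i$ has payoff
$$\text{const}+\varepsilon F_i-\Pi+\rho_i.\tag{5}$$
Here $\rho_i\in[0,\frac1{100}]$ is his payoff from the spare houses. It depends only on how the agents order those houses.

**Lemma 6.** *Whatever the other players report, every regular report of player $i$ is strictly better than every irregular one.*

*Proof.* For $t<t(V)$, let $Z(t)$ be his utility for the first checkpoint not yet exhausted, or $K$ if there is none. Then
$$\int_0^{t(V)}Z(t)\,dt=K\,t(V)+\sum_Q\big(\gamma(Q)+\varepsilon\lambda_i(Q)\big)t(Q).$$
By Lemma 3(c), this integral varies by only $O(M^4)$ over all reports.

A regular report earns at least the integral. No available house is ever worth more than $Z(t)+\varepsilon$, and the payoff after $t(V)$ is at most $\frac1{100}$. Since $B=M^5$, it suffices to show that an irregular report falls short of $Z$ by a total of $\Omega(B)$ on some interval.

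Suppose first that, before $t(V)$, the player starts a house other than a checkpoint or one of his own $L_g$. We exclude starting $V$ at $t(U)$. The first such moment is $0$ or the exhaustion time of a house without a twin. By Lemma 3(b), no house is exhausted during the next $\Omega(R/K)$ time units. Throughout this period he eats a house worth at most $Z(t)-K/4$, so he loses $\Omega(R)$.

Otherwise he skips a checkpoint $Q$. Consider the interval that ends at $t(Q)$ and begins at the preceding exhaustion of a checkpoint or an $L_g$, or at $0$. Throughout it, he eats a house worth at most $Z(t)-\gamma(Q)+2$. If $Q$ is an $H_g$ or a $C_g$, the interval has length at least $\frac12$ and $\gamma(Q)\ge B$. For any other checkpoint, it has length $\Omega(R/K)$ and $\gamma(Q)\ge K/3$. In both cases he loses $\Omega(B)$. ∎

### 5.5 Proof of Theorem 2

The construction has polynomial size and takes polynomial time.

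For part 1, consider any equilibrium. By Lemma 1, each profile in its support produces the same run as it would with truthful rigid agents. Lemma 3 applies to that run. Each rigid agent therefore selects each house of his route while all houses scheduled after the preceding one are still available. Thus every report in his support is admissible, and Lemmas 3–6 apply after any deviation by a player.

By Lemma 6, the players use only regular reports. On the support we have $\Pi=\Pi^*(y)$, because the run is the one with truthful rigid agents. After a regular deviation that results in bits $y'$, Lemma 5 gives $\Pi\le\Pi^*(y')$.

Suppose a player uses an inconsistent report. Let him replace it by a consistent report with the same order on the spare houses. By (5) and Lemma 5, he gains at least $\frac14-\frac2{100}$. So only consistent reports are used.

The run on the spare houses is a separate instance of PS in which every agent is rigid. A player can reorder these houses without affecting the earlier part of the run. By Lemma 1, all agents eat them sincerely, one at a time in the common order. Hence the players' reports are valid and $\rho_i$ is constant.

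By (5), player $i$ gets exactly $\kappa_i+\varepsilon f_i(x)$ on the support, for a constant $\kappa_i$. If he deviates to a valid report encoding $x'_i$, then $\Pi\le0$, so he gets *at least* $\kappa_i+\varepsilon f_i(x'_i,x_{-i})$. Every profitable deviation in $\Gamma$ would thus be profitable in the PS game. This proves part 1.

For part 3, let the rigid agents be truthful and the other players valid. Lemma 6 excludes irregular best responses. Lemma 5 and (5) exclude inconsistent ones, and Lemma 1 excludes a false order on the spare houses. A valid report earns exactly $\kappa_i+\varepsilon f_i(x)$, which proves part 3.

The same comparisons hold against mixtures of valid reports, and truth-telling is dominant for the rigid agents. This proves part 2. ∎

## 6 Complexity of equilibria and Nash dynamics

All hardness results in this section hold for strict preferences and $m=n$.

**Corollary 1.** *Deciding whether a PS game has a pure equilibrium is $\Sigma_2^p$-complete, even if all but two agents are rigid.*

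*Proof.* For membership, guess a profile and check all deviations. For hardness, we use the standard kind of reduction for Boolean games (cf. [4]). Given $\exists x\,\forall z\,\varphi(x,z)$, let player 1 choose $x$ and a bit $p$, and let player 2 choose $z$ and a bit $q$. Put $f_1=\varphi\vee(p\leftrightarrow q)$ and $f_2=1-f_1$.

Player 1 can always match $q$, so a pure equilibrium must have $f_1=1$. Player 2 has no profitable deviation from such a profile exactly when $\varphi(x,z)$ holds for all $z$. Now apply Theorem 2. ∎

**Corollary 2.** *Given a PS game and a profile, deciding whether some sequence of improving best responses leads to a pure equilibrium is PSPACE-complete.*

*Proof.* Such a sequence can be guessed step by step in polynomial space, and NPSPACE equals PSPACE. For hardness, we let the dynamics simulate a computation, as in [7].

Take a deterministic polynomial-space machine that always halts. Modify it so that it stays in place after accepting and enters a cycle of length three after rejecting. Let $\sigma$ be its successor map on configurations. Under the usual encoding, $x=\sigma(z)$ is a formula of polynomial size. Put $f_1=[x=\sigma(z)]$ and $f_2=[z=\sigma(x)]$.

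Let $c_0,c_1,\dots$ be the computation, and start from $(x,z)=(c_0,c_1)$. When the players hold $c_t$ and $c_{t+1}$, only the holder of $c_t$ can improve. He can do so exactly when $c_{t+2}\ne c_t$, and his unique best response is $c_{t+2}$. So the dynamics stop exactly when the machine accepts.

In the PS game, start from the corresponding valid reports, with truthful rigid agents. The rigid agents never move, and by part 3 of Theorem 2 the players follow these dynamics. ∎

For mixed equilibria we use two known results. Ianovski [9], building on [8], proved that deciding whether a two-player zero-sum Boolean game has value at least a given rational is EXP-complete. Ianovski and Ong [10] proved that deciding whether a Boolean game has an equilibrium that gives each player at least a specified payoff is NEXP-hard.

**Corollary 3.** *Deciding whether a given agent's equilibrium payoff in a PS game reaches a given threshold is EXP-hard, even when that payoff is the same in all equilibria. Deciding whether some equilibrium meets given thresholds for all agents is NEXP-hard.*

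*Proof.* Apply Theorem 2 and replace each threshold $v_i$ by $\kappa_i+\varepsilon v_i$. Give the rigid agents threshold $0$. For a zero-sum game, part 1 shows that player 1 has the same payoff in every equilibrium. ∎

Since $\mathrm P\ne\mathrm{EXP}$, neither problem has a polynomial-time algorithm.

## 7 Conclusions

The game induced by PS need not have a pure equilibrium, and it can reproduce the equilibria of any finite game. Predicting its exact equilibrium payoffs is provably intractable.

Our results concern exact equilibria in the worst case. The simulation uses many agents, and its scale factor $\varepsilon$ can be exponentially small, so it does not settle the approximate problem. Truth-telling is always a $3/2$-approximate pure equilibrium [15], while Theorem 1 rules out $\alpha$-approximate pure equilibria for some constant $\alpha>1$. The exact threshold is open. It also remains open whether pure equilibria always exist with three to six agents, or with lexicographic agents when there are more houses than agents.
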